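\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,amscd}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bV}{\mathbb V}
\newcommand{\bE}{\mathbb E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
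\numberwithin{equation}{section}

\title[General linear groups over Leavitt algebras and coproducts]{General linear groups over Leavitt algebras\\and coproducts of hereditary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $L$ be obtained from a hereditary algebra over a field $k$ by universally adjoining isomorphisms between nonzero finitely generated projective modules. We prove a Mayer--Vietoris theorem for the homology of $\GL_r(L)$ that holds in every rank and every degree. It is integral when $k$ is infinite, and holds away from the characteristic when $k$ is finite. It applies to the Leavitt algebras $L_k(m,n)$, to the Leavitt path algebras of all finite graphs, and to coproducts of hereditary algebras. Over $\overline\F_p$, we identify the homology of the general linear groups in the first two families, with coefficients in any prime field, with that of an explicit Koszul complex. For $L_k(m,n)$ with $m\geq2$, there is no stable range, and the unstable classes come from the arc space of $x^m=0$. The proof uses a contractible complex of filtrations with triangular stabilizers.
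\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field, let $R$ be a right hereditary $k$-algebra, and let $D$ be a semisimple $k$-algebra. Let $P,Q$ be $(D,R)$-bimodules that are faithful over $D$ and finitely generated projective over $R$. Write $L$ for the algebra obtained from $R$ by adjoining a universal bimodule isomorphism $P\otimes_RL\cong Q\otimes_RL$. Leavitt's algebras $L_k(m,n)$ \cite{Lea62}, Leavitt path algebras of finite graphs, and group algebras of finitely generated free groups have this form. Up to Morita equivalence, so do coproducts $R_1*_DR_2$ of hereditary algebras. Our subject is the homology of the individual groups $\GL_r(L)$.

For a ring $S$, put $\cP(S)=\coprod_{[M]}B\Aut_S(M)$, where $M$ runs through the finitely generated projective modules. Direct sum makes this an $E_\infty$-space. Two invariants of $\cP(L)$ are classical. Bergman's theorems \cite{Ber74a,Ber74b} describe its monoid of components. Mayer--Vietoris sequences in $K$-theory, due to Waldhausen \cite{Wal78} and, for graphs, to Ara, Brustenga and Corti\~nas \cite{ABC09}, describe its group completion. Neither gives the homology of a component. Khanh \cite{Kh26} recently bridged this gap for $L_{\F_2}(1,2)$ by a homological stability argument, and proved that its unit group is acyclic. We shall see that other Leavitt algebras have no stable range at all.

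We prove that the Mayer--Vietoris property already holds before group completion. Put $\Lambda=\Z$ if $k$ is infinite, and $\Lambda=\Z[1/p]$ if $k$ is finite of characteristic $p$. Theorem~\ref{thm:MV} states that the canonical map
$$
\operatorname{hocoeq}\bigl(\cP(D)\rightrightarrows\cP(R)\bigr)\longrightarrow\cP(L)
$$
is an isomorphism on $H_*(-,\Lambda)$. The two arrows are $-\otimes_DP$ and $-\otimes_DQ$, and the homotopy coequalizer is formed in $E_\infty$-spaces. For a coproduct, with coefficients in a field over $\Lambda$, this yields a spectral sequence
$$
\Tor^{H_*\cP(D)}\bigl(H_*\cP(R_1),H_*\cP(R_2)\bigr)\ \Longrightarrow\ H_*\cP(R_1*_DR_2).
$$

Over $k=\overline\F_p$, the answer can be written down. Let $E$ be any finite graph and $\ell\ne p$ a prime. Corollary~\ref{cor:graphs} identifies $H_*(\GL_r(L_k(E)),\F_\ell)$ with one weight component of the Koszul homology of the coefficients of
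$$
x_v(z)-\prod_{s(e)=v}x_{r(e)}(z),\qquad\text{where }x_v(z)=\sum_{j\geq0}x_{v,j}z^j\text{ and }v\text{ is not a sink}.
$$
For $L=L_k(m,n)$ with $m<n$, and for $r\geq m$, Theorem~\ref{thm:leavitt} gives
$$
H_*(\GL_r(L),\F_\ell)\ \cong\ H_*(\GL_\infty(L),\F_\ell)\ \oplus\bigoplus_{\substack{s\geq m\\ s\equiv r\ (\mathrm{mod}\ n-m)}}H_*(\mathbf K_m)_s .
$$
Here $\mathbf K_m$ is the Koszul complex of the coefficients of $x(z)^m$, and $s$ is a weight. The extra summands vanish when $m=1$, and all of them are nonzero when $m\geq2$. In particular, there are rings $A$ with $A^2\cong A$ for which $\GL_\infty(A)$ is acyclic while $A^\times$ has homology in infinitely many degrees.

Earlier results at finite rank include generators for unit groups of Leavitt algebras and Leavitt path algebras; see Khanh and Thanh \cite{KT26} and the account of the work of Freeland and Preusser in \cite[\S1]{Kh26}. For $k[t]$ and $k[t,t^{-1}]$, Soul\'e \cite{Sou79} and Knudson \cite{Knu97} study homology through Bruhat--Tits buildings. Our method extends theirs to noncommutative rings, and the Laurent polynomial case of Theorem~\ref{thm:MV} is close to Knudson's spectral sequence. After group completion, a homotopy coequalizer also underlies the calculation of Szymik and Wahl for Higman--Thompson groups \cite{SW19}. The complex $\mathbf K_2$ appears in the work of Gorsky, Oblomkov and Rasmussen on torus knots \cite{GOR13}, and its equations are related to the Rogers--Ramanujan identities \cite{BMS13,BGK20}.

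In Section~\ref{sec:filtered}, we introduce split filtrations of $L$-modules and show that they pass to finitely generated submodules. This is a form of the leading-term argument of Cohn and Bergman; compare \cite{Ber74a}. It follows that the intersection of two split filtrations is split. Section~\ref{sec:complex} uses intersections to contract a complex of filtrations on which $\GL_r(L)$ acts; compare the treatment of the building by chains of lattices in \cite{Gra82}. The stabilizers are triangular, and the scalar argument of Nesterenko and Suslin \cite{NS90} reduces them to their diagonal parts. In Section~\ref{sec:MV}, these diagonal parts assemble into the homotopy coequalizer.

Sections~\ref{sec:koszul} and~\ref{sec:leavitt} contain the calculations. They combine Quillen's results on finite fields \cite{Qui72} with $E_2$-formality of polynomial algebras. Over a finite field of characteristic $p$, we do not compute $p$-primary homology, and the comparison can fail there (Remark~\ref{rem:p}). Thus the $2$-primary part of Khanh's theorem is not recovered.

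\section{Filtered modules and normal forms}
\label{sec:filtered}

All modules are right modules, semisimple algebras are artinian, and $k$ acts centrally on bimodules. The data $R,D,P,Q,L$ and the ring $\Lambda$ are as in the introduction. Finitely many isomorphisms $P_h\cong Q_h$, $h\in H$, between nonzero modules are adjoined by taking $D=k^H$, $P=\bigoplus P_h$ and $Q=\bigoplus Q_h$.

For an $R$-module $M$, put $M_P=\Hom_R(P,M)$ and $M_Q=\Hom_R(Q,M)$. These functors to $D$-modules are exact, preserve direct sums, and are right adjoint to $-\otimes_DP$ and $-\otimes_DQ$. The algebra $L$ is generated over $R$ by the entries of matrices representing the universal isomorphism and its inverse. An $L$-module is therefore an $R$-module $M$ together with a $D$-linear isomorphism $M_P\cong M_Q$. We identify these two $D$-modules and denote them by $\Omega=\Omega(M)$. An $R$-linear map $f$ of $L$-modules is $L$-linear exactly when $f_P=f_Q$.

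For $n\geq0$, let $I_n=\frac1{n+1}\Z$, and write $i^-$ for the predecessor of $i\in I_n$. Put
$$
\Sigma_n=\{(a,b)\in I_n^2:|a-b|\leq1\}.
$$
Let $\partial\Sigma_n$ consist of the pairs with $|a-b|=1$, and let $\Sigma_n^\circ$ be its complement.

\begin{definition}
An \emph{$n$-filtration} of an $L$-module $M$ is an increasing family $(F_i)_{i\in I_n}$ of $R$-submodules, with union $M$ and with $F_i=0$ for $i\ll0$, such that the submodules $A_i=(F_i)_P$ and $B_i=(F_i)_Q$ of $\Omega$ satisfy
$$
A_i\subseteq B_{i+1}\qquad\text{and}\qquad B_i\subseteq A_{i+1}.
$$
A morphism of filtered modules is an $L$-linear map preserving each $F_i$.
\end{definition}

Put $\gr_iM=F_i/F_{i^-}$, and define
$$
\alpha_i=\ker\bigl(A_i/A_{i^-}\to B_{i+1}/B_{i^-+1}\bigr)\qquad\text{and}\qquad
\beta_i=\ker\bigl(B_i/B_{i^-}\to A_{i+1}/A_{i^-+1}\bigr).
$$
Since $\alpha_i\subseteq(\gr_iM)_P$ and $\beta_i\subseteq(\gr_iM)_Q$, evaluation gives a natural map
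$$
\mu_i:(\alpha_i\otimes_DP)\oplus(\beta_i\otimes_DQ)\longrightarrow\gr_iM.
$$
Call the filtration \emph{admissible} if every $\gr_iM$ is projective over $R$ and every $\mu_i$ is a split injection.

\begin{lemma}\label{lem:submodule}
If $M$ is admissibly filtered and $M'\subseteq M$ is an $L$-submodule, then $F_i'=F_i\cap M'$ is an admissible filtration of $M'$.
\end{lemma}

\begin{proof}
We have $A_i'=A_i\cap\Omega(M')$ and $B_i'=B_i\cap\Omega(M')$, so $F'$ is a filtration. The module $\gr_iM'$ embeds in $\gr_iM$ and is projective because $R$ is hereditary. This embedding carries $\alpha_i',\beta_i'$ into $\alpha_i,\beta_i$, where they are direct summands because $D$ is semisimple. Hence the composite of $\mu_i'$ with $\gr_iM'\to\gr_iM$ is a split injection, and so is $\mu_i'$.
\end{proof}

We now define two kinds of elementary filtered modules. Suppose that an $R$-submodule $X$ generates an $L$-module $M$. Put $X^{(0)}=X$ and $X^{(s)}=0$ for $s<0$. For $s\geq0$, let $X^{(s+1)}$ be the sum of $X^{(s)}$ and the images of the evaluation maps $(X^{(s)})_P\otimes_DQ\to M$ and $(X^{(s)})_Q\otimes_DP\to M$. Then
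\begin{equation}\label{eq:generated}
F_j=X^{(\lfloor j-i\rfloor)}
\end{equation}
is the smallest filtration with $X\subseteq F_i$. For an $R$-module $U$, let $\bV_i(U)$ be $U\otimes_RL$ with this filtration, where $X$ is the image of $U$. For a $D$-module $W$ and $(a,b)\in\Sigma_n$, the universal isomorphism identifies the $L$-modules underlying $\bV_a(W\otimes_DP)$ and $\bV_b(W\otimes_DQ)$. Let $\bE_{ab}(W)$ be this module with the sum of the two filtrations. For every filtered module $N$,
\begin{equation}\label{eq:universal}
\begin{aligned}
\Hom(\bV_i(U),N)&=\Hom_R(U,F_iN),\\
\Hom(\bE_{ab}(W),N)&=\Hom_D\bigl(W,A_a(N)\cap B_b(N)\bigr).
\end{aligned}
\end{equation}
In particular, on the boundary of $\Sigma_n$ we have
\begin{equation}\label{eq:boundary}
\bE_{a,a+1}(W)=\bV_a(W\otimes_DP)\qquad\text{and}\qquad\bE_{b+1,b}(W)=\bV_b(W\otimes_DQ).
\end{equation}

Two filtrations of a semisimple module have a common splitting. For a filtered $L$-module $M$, choose a complement $\Omega_{ab}$ to $(A_{a^-}\cap B_b)+(A_a\cap B_{b^-})$ in $A_a\cap B_b$. It is zero unless $(a,b)\in\Sigma_n$, and
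\begin{equation}\label{eq:splitting}
\Omega=\bigoplus_{(a,b)\in\Sigma_n}\Omega_{ab},\qquad A_i=\bigoplus_{a\leq i}\Omega_{ab},\qquad B_i=\bigoplus_{b\leq i}\Omega_{ab}.
\end{equation}
A \emph{normal form} of $M$ consists of a decomposition \eqref{eq:splitting} and $R$-submodules $U_i\subseteq F_i$ such that, with
\begin{equation}\label{eq:normal}
M^i=U_i\oplus\bigoplus_{b<i+1}(\Omega_{ib}\otimes_DP)\oplus\bigoplus_{a<i+1}(\Omega_{ai}\otimes_DQ),
\end{equation}
inclusion and evaluation give isomorphisms $\bigoplus_{j\leq i}M^j\to F_i$. The decomposition \eqref{eq:splitting} identifies $\alpha_i$ with $\bigoplus_{b<i+1}\Omega_{ib}$ and $\beta_i$ with $\bigoplus_{a<i+1}\Omega_{ai}$. Thus $M$ is admissible if and only if it has a normal form with all $U_i$ projective. Indeed, in the admissible case one lifts a complement of the image of $\mu_i$ to $F_i$.

\begin{lemma}\label{lem:normal}
\begin{enumerate}
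\item A normal form of $M$ determines a filtered isomorphism
$$
\bigoplus_{i\in I_n}\bV_i(U_i)\oplus\bigoplus_{(a,b)\in\Sigma_n^\circ}\bE_{ab}(\Omega_{ab})\longrightarrow M.
$$
\item Any family of $R$-modules $U_i$, $i\in I_n$, and $D$-modules $\Omega_{ab}$, $(a,b)\in\Sigma_n^\circ$, with finitely many nonzero members, occurs in a normal form of some filtered module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be filtered. By \eqref{eq:normal} and adjunction, an $R$-linear map $f:M\to N$ preserving the filtrations amounts to an arbitrary family of maps
$$
U_i\to F_iN,\qquad p_{ab}:\Omega_{ab}\to A_a(N)\ \ (b<a+1),\qquad q_{ab}:\Omega_{ab}\to B_b(N)\ \ (a<b+1).
$$
Here $p_{ab}$ is the restriction of $f_P$ and specifies a part of $f|_{M^a}$, while $q_{ab}$ is the restriction of $f_Q$ and specifies a part of $f|_{M^b}$. The map $f$ is $L$-linear when $f_P=f_Q$ on every $\Omega_{ab}$.

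For $(a,b)\in\Sigma_n^\circ$, this says that $p_{ab}=q_{ab}$ is a single map into $A_a(N)\cap B_b(N)$. For $b=a+1$, it says that $q_{a,a+1}$ equals the restriction of $f_P$. That restriction depends only on $f|_{F_a}$ and takes values in $A_a(N)\subseteq B_{a+1}(N)$. The condition therefore determines $q_{a,a+1}$ from data of lower degree, and imposes nothing on those data. The case $a=b+1$ is symmetric. By induction on the degree, morphisms $M\to N$ correspond to arbitrary families of maps $U_i\to F_iN$ and $\Omega_{ab}\to A_a(N)\cap B_b(N)$, with $(a,b)\in\Sigma_n^\circ$. Now (1) follows from \eqref{eq:universal} and the Yoneda lemma.

For (2), we construct $M^i$, $\Omega_{i,i+1}$ and $\Omega_{i+1,i}$ by induction on $i$, taking them to be zero for $i\ll0$. Define $M^i$ by \eqref{eq:normal}. The only boundary terms in this formula are $\Omega_{i,i-1}$ and $\Omega_{i-1,i}$, which were constructed at stage $i-1$. Since $P$ is faithful over the semisimple algebra $D$, the unit $W\to(W\otimes_DP)_P$ is injective for each $D$-module $W$. Hence $\bigoplus_{b<i+1}\Omega_{ib}$ embeds in $(M^i)_P$; let $\Omega_{i,i+1}$ be a complement. Define $\Omega_{i+1,i}\subseteq(M^i)_Q$ in the same way. For $M=\bigoplus M^i$, both $M_P$ and $M_Q$ are now identified with $\bigoplus\Omega_{ab}$. This makes $M$ an $L$-module, and $F_i=\bigoplus_{j\leq i}M^j$ is a filtration with the required normal form.
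\end{proof}

The two parts together show that $U\to U\otimes_RL$ is injective for every $R$-module $U$. Call a filtered module \emph{split} if it is isomorphic to a finite direct sum of modules $\bV_i(U)$ and $\bE_{ab}(W)$, with $U$ finitely generated projective and $W$ finitely generated. By \eqref{eq:boundary}, we may require $(a,b)\in\Sigma_n^\circ$. The underlying $L$-module is then finitely generated projective.

\begin{proposition}\label{prop:split}
A filtered module is split if and only if it is admissible and finitely generated over $L$. Consequently, every finitely generated $L$-submodule of a split module is split for the induced filtration.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:normal}, a split module has a normal form with projective $U_i$, so it is admissible. Conversely, decompose a finitely generated admissible module as in Lemma~\ref{lem:normal}(1). Each nonzero $U_i$, and each term in a decomposition of an interior $\Omega_{ab}$ into simple modules, contributes a nonzero direct summand. There are therefore only finitely many of these. Since $U_i\otimes_RL$ is finitely generated, $(U_i/U')\otimes_RL=0$ for some finitely generated $U'\subseteq U_i$. The injectivity just noted gives $U_i=U'$. The last assertion follows from Lemma~\ref{lem:submodule}.
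\end{proof}

\section{The complex of split filtrations}
\label{sec:complex}

A monotone map $\theta:[m]\to[n]$ induces a monotone map
$$
\theta_*:I_m\to I_n,\qquad j+\frac s{m+1}\longmapsto j+\frac{\theta(s)}{n+1}\qquad(j\in\Z,\ 0\leq s\leq m).
$$
Its left adjoint is $\theta^*i=\min\{j\in I_m:\theta_*j\geq i\}$. Both maps commute with adding $1$. The maps $\theta^*$ make $I_\bullet$, $\Sigma_\bullet$ and $\partial\Sigma_\bullet$ into simplicial sets.

For $0\leq u\leq n$, the first $u$ vertices of the simplex $j+u/(n+1)$ equal $j+1$, and the others equal $j$. Hence $|I_\bullet|$ is the real line, triangulated at the integers. The order on $I_n$ is the vertexwise order, so $\Sigma_\bullet$ is the full subcomplex of $I_\bullet\times I_\bullet$ on the vertices with $|a-b|\leq1$. The diagonals of this triangulated plane are parallel to $a=b$. Thus $|\Sigma_\bullet|$ is a closed strip, and $|\partial\Sigma_\bullet|$ consists of its two boundary lines.

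An $n$-filtration $F$ restricts to the $m$-filtration $(\theta^*F)_j=F_{\theta_*j}$. It is determined by its $n+1$ vertices, which are $0$-filtrations. Adjunction gives $\lfloor\theta_*j-i\rfloor=\lfloor j-\theta^*i\rfloor$, so \eqref{eq:generated} implies
\begin{equation}\label{eq:restriction}
\theta^*\bV_i(U)=\bV_{\theta^*i}(U)\qquad\text{and}\qquad\theta^*\bE_{ab}(W)=\bE_{\theta^*a,\theta^*b}(W).
\end{equation}
In particular, restriction preserves split modules. For a finitely generated projective $L$-module $M$, let $X(M)$ be the simplicial set whose $n$-simplices are the split $n$-filtrations of $M$. The group $\Aut_L(M)$ acts on it.

\begin{theorem}\label{thm:contractible}
The realization $|X(M)|$ is contractible.
\end{theorem}

\begin{proof}
Embed $M$ in $L^r=\bV_0(R^r)$. By Proposition~\ref{prop:split}, the induced filtration is split. Thus $X(M)$ is nonempty, and we may identify $M$ with $U\otimes_RL$ for a finitely generated projective $R$-module $U$. Let $G(i)$ be the filtration of $\bV_i(U)$. By \eqref{eq:restriction}, $G$ is a simplicial map $I_\bullet\to X(M)$.

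For split $n$-filtrations $F,F'$, put $(F\wedge F')_i=F_i\cap F_i'$. This is the filtration induced on the diagonal submodule of $(M,F)\oplus(M,F')$, so it is split by Proposition~\ref{prop:split}. We obtain a simplicial map
$$
X(M)\times I_\bullet\longrightarrow X(M),\qquad(F,i)\longmapsto F\wedge G(i).
$$

Let $K\subseteq X(M)$ be a finite subcomplex. By \eqref{eq:universal} and finite generation, there is an integer $s>0$ such that the identity maps
$$
\bV_s(U)\longrightarrow(M,F)\longrightarrow\bV_{-s}(U)
$$
preserve the filtrations for every vertex $F$ of $K$. The displayed simplicial map is then the inclusion on $K\times\{-s\}$ and is constant on $K\times\{s\}$. Its restriction to $|K|\times[-s,s]$ is a null-homotopy of the inclusion. Every map from a sphere has image in a finite subcomplex, so $|X(M)|$ is contractible.
\end{proof}

To describe the stabilizers, call the elements of $I_n\sqcup\Sigma_n^\circ$ \emph{types}. The module $\bV_i(U)$ has type $i$ and \emph{height} $2i+1$. The module $\bE_{ab}(W)$ has type $(a,b)$ and height $a+b$.

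\begin{lemma}\label{lem:triangular}
The functors $\bV_i$ and $\bE_{ab}$, for $(a,b)\in\Sigma_n^\circ$, are fully faithful. If there is a nonzero morphism between elementary modules of different types, then its source has strictly greater height than its target.
\end{lemma}

\begin{proof}
We use the normal forms of Lemma~\ref{lem:normal} together with \eqref{eq:universal}. Note that $a+b\leq2\min(a,b)+1$ on $\Sigma_n$, with equality exactly on the boundary, and that $A_a\cap B_b$ is the sum of the $\Omega_{a'b'}$ with $a'\leq a$ and $b'\leq b$.

Let the target be $\bV_j(U)$. Then $F_i=0$ for $i<j$ and $F_j=U$, which proves the assertions for a source of type $i$. Each nonzero $\Omega_{a'b'}$ is a boundary term with $a',b'\geq j$. If it lies in $A_a\cap B_b$ for an interior pair $(a,b)$, then $a+b>a'+b'\geq2j+1$.

Let the target be $\bE_{cd}(W)$, and put $e=\min(c,d)$. If $F_i\ne0$, then $2i+1\geq2e+1>c+d$. We have $\Omega_{cd}=W$, and every other nonzero $\Omega_{a'b'}$ is a boundary term with $a'+b'\geq2e+1>c+d$. Hence $A_c\cap B_d=W$, and $A_a\cap B_b=0$ for every other pair with $a+b\leq c+d$.
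\end{proof}

We use the following result of Nesterenko and Suslin \cite[Proposition~1.10]{NS90}. If $k$ is infinite, $V$ is a $k$-vector space with the scalar action of $k^\times$, and $\F$ is a prime field, then
\begin{equation}\label{eq:NS}
H_s(k^\times,H_t(V,\F))=0\qquad\text{for }s\geq0\text{ and }t\geq1.
\end{equation}

\begin{lemma}\label{lem:diagonal}
Write a split filtered module as $M=\bigoplus_\kappa M_\kappa$, with $M_\kappa$ elementary of type $\kappa$. The $M_\kappa$ are determined up to isomorphism by $M$. The inclusion of $\prod_\kappa\Aut(M_\kappa)$ in the group $\Aut(M)$ of filtered automorphisms induces an isomorphism on $H_*(-,\Lambda)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangular}, morphisms between such sums are triangular matrices. Taking diagonal entries respects composition, which proves the first assertion.

For the second, we induct on the number of nonzero summands. Let $M'$ be one of least height, and let $M''$ be the sum of the others. Then $\Hom(M',M'')=0$, so
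$$
\Aut(M)=V\rtimes G,\qquad\text{with }V=\Hom(M'',M')\text{ and }G=\Aut(M')\times\Aut(M'').
$$
If $k$ is finite of characteristic $p$, then $V$ is $\Z[1/p]$-acyclic, and $G\to V\rtimes G$ is a $\Lambda$-homology isomorphism. Suppose that $k$ is infinite. The scalars of $M'$ form a central subgroup $k^\times$ of $G$, acting on $V$ by scalar multiplication. Its Lyndon--Hochschild--Serre spectral sequence and \eqref{eq:NS} give $H_*(G,H_t(V,\F))=0$ for $t\geq1$. Therefore $G\to V\rtimes G$ is a homology isomorphism over every prime field, and hence over $\Z$.
\end{proof}

\section{The Mayer--Vietoris comparison}
\label{sec:MV}

We work in the $\infty$-category of $E_\infty$-spaces, which are not assumed to be grouplike. Finite coproducts in this category are cartesian products, while filtered colimits and realizations are computed on underlying spaces \cite[\S\S3.2.3--3.2.4]{Lur17}. For an $E_\infty$-space $Y$ and a set $S$, let $Y[S]$ be the coproduct of copies of $Y$ indexed by $S$. For a simplicial set $S_\bullet$, the realization $|Y[S_\bullet]|$ is the tensor of $Y$ with the space $|S_\bullet|$. It therefore depends only on the homotopy type of $|S_\bullet|$.

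The homotopy coequalizer of $-\otimes_DP$ and $-\otimes_DQ$ is the pushout $\cY$ of
\begin{equation}\label{eq:pushout}
\cP(D)\longleftarrow\cP(D)\times\cP(D)\longrightarrow\cP(R),
\end{equation}
where the arrows send $(W,W')$ to $W\oplus W'$ and to $(W\otimes_DP)\oplus(W'\otimes_DQ)$. Extension of scalars and the universal isomorphism define a map $\cY\to\cP(L)$.

\begin{theorem}\label{thm:MV}
Let $R$ be a right hereditary $k$-algebra and $D$ a semisimple $k$-algebra. Let $P,Q$ be $(D,R)$-bimodules that are faithful over $D$ and finitely generated projective over $R$. Then $\cY\to\cP(L)$ induces an isomorphism on $H_*(-,\Lambda)$.
\end{theorem}

\begin{proof}
Let $\cS_n$ be the classifying space of the groupoid of split $n$-filtered modules. Direct sum and restriction make $\cS_\bullet$ a simplicial $E_\infty$-space. Forgetting the filtration gives a map $\cS_n\to\cP(L)$ whose homotopy fibre over $M$ is the set $X(M)_n$. Hence
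$$
|\cS_\bullet|\simeq\coprod_{[M]}E\Aut_L(M)\times_{\Aut_L(M)}|X(M)|,
$$
and $|\cS_\bullet|\to\cP(L)$ is an equivalence by Theorem~\ref{thm:contractible}.

Consider the square
\begin{equation}\label{eq:square}
\begin{CD}
\cP(D)[\partial\Sigma_n]@>>>\cP(R)[I_n]\\
@VVV @VV{(\bV_i)}V\\
\cP(D)[\Sigma_n]@>{(\bE_{ab})}>>\cS_n .
\end{CD}
\end{equation}
The top arrow maps the copy indexed by $(a,a+1)$ to the copy indexed by $a$, using $-\otimes_DP$. It maps the copy indexed by $(b+1,b)$ to the copy indexed by $b$, using $-\otimes_DQ$. All the functors are additive, and the natural identifications \eqref{eq:boundary} make the square commute. Restriction of filtrations does not change underlying modules or maps. By \eqref{eq:restriction}, the functors and these identifications are therefore strictly compatible with the simplicial operators. Thus \eqref{eq:square} is a commutative square of simplicial $E_\infty$-spaces.

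Let $\mathcal C_\bullet$ be the pushout of its top and left arrows. The left arrow is the inclusion of a coproduct summand, so
$$
\mathcal C_n\simeq\cP(R)[I_n]\times\cP(D)[\Sigma_n^\circ].
$$
This is the classifying space of the groupoid of finitely supported families $(U_i,W_{ab})$ indexed by the types. The map $\mathcal C_n\to\cS_n$ sends a family to $\bigoplus\bV_i(U_i)\oplus\bigoplus\bE_{ab}(W_{ab})$. By Lemmas~\ref{lem:triangular} and~\ref{lem:diagonal}, it is bijective on components and is a $\Lambda$-homology isomorphism on each of them. The spectral sequence of a simplicial space shows that $|\mathcal C_\bullet|\to|\cS_\bullet|$ is a $\Lambda$-homology isomorphism.

It remains to identify $|\mathcal C_\bullet|$. Realization commutes with pushouts. The line $|I_\bullet|$, the strip $|\Sigma_\bullet|$, and its two boundary lines are contractible. Collapsing each of them to a point identifies the realized pushout diagram with \eqref{eq:pushout}, so $|\mathcal C_\bullet|\simeq\cY$. Once filtrations are forgotten, the functors and identifications in \eqref{eq:square} factor through this collapse. The resulting map $\cY\to\cP(L)$ is therefore the canonical one.
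\end{proof}

Replacing the left term of \eqref{eq:pushout} by $\cP(D)[\Delta^1_\bullet]$ presents $\cY$ as the realization of a cyclic bar construction
\begin{equation}\label{eq:bar}
[s]\longmapsto\cP(R)\times\cP(D)^s.
\end{equation}
Its two faces in degree one send $(U,W)$ to $U\oplus(W\otimes_DP)$ and $U\oplus(W\otimes_DQ)$. On components, Theorem~\ref{thm:MV} is thus Bergman's presentation of the monoid of projective $L$-modules.

\begin{corollary}\label{cor:spectral}
Take homology with coefficients in a field that is a $\Lambda$-algebra.
\begin{enumerate}
\item There is a first quadrant spectral sequence
$$
E^2=\HH_*\bigl(H_*\cP(D),H_*\cP(R)\bigr)\ \Longrightarrow\ H_*\cP(L),
$$
where the two actions on $H_*\cP(R)$ are induced by $P$ and $Q$.
\item Let $R_1,R_2$ be right hereditary $k$-algebras containing $D$ as a unital subalgebra. The map from the $E_\infty$-pushout of $\cP(R_1)\leftarrow\cP(D)\to\cP(R_2)$ to $\cP(R_1*_DR_2)$ is a $\Lambda$-homology isomorphism, and there is a first quadrant spectral sequence
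$$
E^2=\Tor^{H_*\cP(D)}\bigl(H_*\cP(R_1),H_*\cP(R_2)\bigr)\ \Longrightarrow\ H_*\cP(R_1*_DR_2).
$$
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is the spectral sequence of \eqref{eq:bar}. For (2), take $R=R_1\times R_2$, $P=R_1$ and $Q=R_2$. An $L$-module is then an $R_1$-module and an $R_2$-module with a $D$-linear isomorphism between them. So the categories of modules over $L$ and over $R_1*_DR_2$ are equivalent. Since $\cP(R)=\cP(R_1)\times\cP(R_2)$, the construction \eqref{eq:bar} is the two-sided bar construction computing the stated pushout.
\end{proof}

\begin{remark}\label{rem:p}
The characteristic of a finite field has to be inverted. For $S=\F_2[s]*_{\F_2}\F_2[t]$, the abelianization of $\GL_2(S)$ is the additive group of $S$, by the presentation of $\GL_2$ of a free algebra in \cite{Cohn66}. The first homology of the rank two component of the pushout is generated by the images of $\GL_2(\F_2[s])$ and $\GL_2(\F_2[t])$. Its image does not contain $st$.
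\end{remark}

\section{A Koszul complex for the homology}
\label{sec:koszul}

Let $V,H$ be finite sets, and let $\mathbf m_h,\mathbf n_h\in\N^V$ be nonzero vectors for $h\in H$. Take $R=k^V$ and $D=k^H$, and let $P_h,Q_h$ have dimension vectors $\mathbf m_h,\mathbf n_h$. The resulting algebras $L$ are the Leavitt path algebras of finite hypergraphs \cite{Pre20}. The monoid of projective $L$-modules is
$$
\Gamma=\N^V/(\mathbf m_h=\mathbf n_h,\ h\in H).
$$

For a field $\F$, consider the differential graded algebra
$$
\mathbf K(\F)=\F[x_{v,j}:v\in V,\ j\geq0]\otimes\textstyle\bigwedge(\vartheta_{h,j}:h\in H,\ j\geq0).
$$
Here $x_{v,j}$ has degree $2j$ and weight $v\in\Gamma$, while $\vartheta_{h,j}$ has degree $2j+1$ and weight $\mathbf m_h\in\Gamma$. In terms of $x_v(z)=\sum_jx_{v,j}z^j$ and $\vartheta_h(z)=\sum_j\vartheta_{h,j}z^j$, the differential is
\begin{equation}\label{eq:koszul}
\partial x_v(z)=0\qquad\text{and}\qquad\partial\vartheta_h(z)=\prod_vx_v(z)^{\mathbf m_h(v)}-\prod_vx_v(z)^{\mathbf n_h(v)}.
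\end{equation}
It preserves weights. Let $\mathbf K^0(\F)$ be the subalgebra generated by the variables with $j=0$.

\begin{theorem}\label{thm:koszul}
Let $k=\overline\F_p$, and let $M$ be a finitely generated projective $L$-module of class $\gamma\in\Gamma$. There are isomorphisms of graded vector spaces
$$
\begin{aligned}
H_*(\Aut_L(M),\F_\ell)&\cong H_*(\mathbf K(\F_\ell))_\gamma&&\text{for every prime }\ell\ne p,\\
H_*(\Aut_L(M),\F)&\cong H_*(\mathbf K^0(\F))_\gamma&&\text{for }\F=\F_p\text{ and }\F=\Q.
\end{aligned}
$$
Adding the projective module of class $v$ corresponds to multiplication by $x_{v,0}$. The rational statement also holds when $k$ is finite.
\end{theorem}

Write $\mathbf A=C_*(\cP(k),\F)$, an $E_\infty$-algebra in chain complexes weighted by rank. For $k=\overline\F_p$ and $\ell\ne p$, one has $H^*(k^\times,\F_\ell)=\F_\ell[u]$ with $u$ of degree two. Let $x_j\in H_{2j}(\GL_1(k),\F_\ell)$ be dual to $u^j$. Quillen's calculation \cite[\S\S8 and~11]{Qui72} gives
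\begin{equation}\label{eq:quillen}
H_*\mathbf A=\F_\ell[x_0,x_1,\ldots]\ \text{ for }\F=\F_\ell,\qquad H_*\mathbf A=\F[x_0]\ \text{ for }\F=\F_p,\Q.
\end{equation}
The last formula also holds for finite $k$ and $\F=\Q$. The next lemma is a weighted form of a known formality statement; see Horel \cite{Hor24}.

\begin{lemma}\label{lem:formal}
In each of these cases, $\mathbf A$ is equivalent to $H_*\mathbf A$ as a weighted $E_2$-algebra, by an equivalence inducing the identity on homology.
\end{lemma}

\begin{proof}
Consider $\F[x_j]$, with $x_j$ of weight one and degree $2j$. Its bar construction is exterior on one class of degree $2j+1$. Its double bar construction therefore has one homology class in each weight $s$, of degree $s(2j+2)$. For an augmented connective $E_2$-algebra over a field with augmentation ideal in positive weights, the reduced homology of the double bar construction, shifted down by two, counts the cells of a minimal $E_2$-cell structure \cite[\S\S11 and~13]{GKRW}. Thus $\F[x_j]$ is built from $E_2$-cells of even dimension, with $x_j$ the only cell of weight one.

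Since $\mathbf A$ has no odd homology, there is no obstruction to extending the class $x_j$ over the other cells. This gives an $E_2$-map $\F[x_j]\to\mathbf A$. As $\mathbf A$ is an $E_\infty$-algebra, these maps multiply to an $E_2$-map $\bigotimes_j\F[x_j]\to\mathbf A$. It is an equivalence by \eqref{eq:quillen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
We treat $\F=\F_\ell$; in the other cases, keep only the index $j=0$. All tensor products are derived. Put $\mathbf C=\mathbf A^{\otimes V}$, $\mathbf D=\mathbf A^{\otimes H}$ and $\mathbf B=\mathbf D\otimes\mathbf D$, all weighted by $\Gamma$. The chain functor is symmetric monoidal and preserves colimits, so Theorem~\ref{thm:MV} gives
$$
C_*(\cP(L),\F)\simeq\mathbf C\otimes_{\mathbf B}\mathbf D.
$$

The kernel of $H_*\mathbf B\to H_*\mathbf D$ is generated by the regular sequence of homogeneous elements $g_{h,j}=x_{h,j}\otimes1-1\otimes x_{h,j}$. Let $\mathbf B/g_{h,j}$ be the cofibre of multiplication by $g_{h,j}$. The module map $\mathbf B\to\mathbf D$ extends over each cofibre. Multiplying the extensions gives a $\mathbf B$-module map
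$$
\bigotimes_{h,j}\mathbf B/g_{h,j}\longrightarrow\mathbf D,
$$
where the tensor product is taken over $\mathbf B$ and is the colimit of the finite ones. By regularity, this map is an equivalence. Hence $\mathbf C\otimes_{\mathbf B}\mathbf D$ is the tensor product over $\mathbf C$ of the cofibres $\mathbf C/f_{h,j}$, where $f_{h,j}\in H_*\mathbf C$ is the image of $g_{h,j}$.

An equivalence of $E_2$-algebras induces a monoidal equivalence of their module categories \cite[\S\S4.8.5 and~5.1.4]{Lur17}. By Lemma~\ref{lem:formal}, we may therefore compute this tensor product over the polynomial ring $H_*\mathbf C=\F[x_{v,j}]$. There it is the Koszul complex of the $f_{h,j}$. The resulting isomorphism on homology is $H_*\mathbf C$-linear, which gives the assertion about $x_{v,0}$.

Finally, on automorphisms of the $h$th simple $D$-module, the functor $-\otimes_DP$ is a diagonal embedding of $k^\times$ followed by block sum. The diagonal of $k^\times$ sends $x(z)=\sum x_jz^j$ to $x(z)\otimes x(z)$, because $x_j$ is dual to $u^j$. Thus $-\otimes_DP$ sends $x_h(z)$ to $\prod_vx_v(z)^{\mathbf m_h(v)}$, and similarly for $Q$. So $f_{h,j}$ is the coefficient of $z^j$ in the second formula of \eqref{eq:koszul}.
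\end{proof}

\begin{corollary}\label{cor:graphs}
Let $E$ be a finite graph and $k=\overline\F_p$. Take $V=E^0$, let $H$ be the set of vertices that are not sinks, and put
$$
\partial\vartheta_v(z)=x_v(z)-\prod_{s(e)=v}x_{r(e)}(z).
$$
For every $t\geq1$ and every prime $\ell\neq p$, the homology $H_*(\GL_t(L_k(E)),\F_\ell)$ is the component of $H_*(\mathbf K(\F_\ell))$ of weight $t\sum_{v\in E^0}v$. For $\F=\F_p$ or $\Q$, the same holds with $\mathbf K^0(\F)$.
\end{corollary}

\begin{proof}
The algebra $L_k(E)$ is the case $\mathbf m_v=v$ and $\mathbf n_v=\sum_{s(e)=v}r(e)$; see \cite[\S3]{AMP07}. Its free module of rank one has class $\sum_vv$.
\end{proof}

For the group algebra of the free group $F_g$, take one vertex and $g$ relations with $\mathbf m_h=\mathbf n_h=1$. The differential is zero, and Theorem~\ref{thm:koszul} becomes
$$
\sum_{r,i\geq0}\dim H_i\bigl(\GL_r(\overline\F_p[F_g]),\F_\ell\bigr)\,y^rq^i=\prod_{j\geq0}\frac{(1+yq^{2j+1})^g}{1-yq^{2j}}.
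$$

\section{The Leavitt algebras $L_k(m,n)$}
\label{sec:leavitt}

Fix $1\leq m<n$ and put $d=n-m$. The algebra $L=L_k(m,n)$ is the case $R=D=k$, $P=k^m$ and $Q=k^n$. Thus $L^r\cong L^{r+d}$ for $r\geq m$.

Let $\mathbf K_m=\F_\ell[x_0,x_1,\ldots]\otimes\bigwedge(\vartheta_0,\vartheta_1,\ldots)$, with degrees as before and $\partial\vartheta(z)=x(z)^m$. It is weighted by $\N$, with $x_j$ of weight one and $\vartheta_j$ of weight $m$.

\begin{theorem}\label{thm:leavitt}
Let $k=\overline\F_p$, let $\ell\ne p$ be a prime, and let $r\geq m$. The map $H_*(\GL_r(L),\F_\ell)\to H_*(\GL_\infty(L),\F_\ell)$ is surjective, and its kernel is isomorphic, as a graded vector space, to
$$
\bigoplus_{s\geq m,\ s\equiv r\ (\mathrm{mod}\ d)}H_*(\mathbf K_m)_s.
$$
For $m=1$, this sum is zero. For $m\geq2$, the summand of weight $s$ is nonzero in degree $2s(s-1)$. Moreover, $\GL_r(L)$ is acyclic over $\F_p$ and over $\Q$.
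\end{theorem}

\begin{proof}
Let $\mathcal H=H_*(\mathbf K(\F_\ell))$, where $\partial\vartheta(z)=x(z)^m(1-x(z)^d)$. The polynomials $x_0^m$ and $1-x_0^d$ are coprime, and their product annihilates $\mathcal H$. Hence
$$
\mathcal H=\mathcal H'\oplus\mathcal H'',\qquad\text{with }\mathcal H'\cong\mathcal H[(1-x_0^d)^{-1}]\text{ and }\mathcal H''=x_0^m\mathcal H\cong\mathcal H[x_0^{-1}].
$$
This decomposition respects weights modulo $d$. Write $\bar r$ for the class of $r$ modulo $d$. By Theorem~\ref{thm:koszul},
\begin{equation}\label{eq:residue}
\mathcal H_{\bar r}=H_*(\GL_r(L),\F_\ell)\oplus\bigoplus_{0\leq s<m,\ s\equiv r\ (\mathrm{mod}\ d)}\mathcal H_s.
\end{equation}
Stabilization is multiplication by $x_0$, so $H_*(\GL_\infty(L),\F_\ell)=\mathcal H[x_0^{-1}]_{\bar r}$. The subspace $\mathcal H''_{\bar r}$ lies in the first summand of \eqref{eq:residue} and maps isomorphically onto this limit. This proves surjectivity. It also shows that $\mathcal H'_{\bar r}$ is isomorphic to the direct sum of the kernel and the $\mathcal H_s$ in \eqref{eq:residue}.

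After inverting $1-x_0^d$, the series $1-x(z)^d$ is a unit of weight zero modulo $d$. Dividing $\vartheta(z)$ by it identifies the localized complex with $\mathbf K_m[(1-x_0^d)^{-1}]$. Since $x_0$ is nilpotent on $H_*(\mathbf K_m)$, we obtain $\mathcal H'\cong H_*(\mathbf K_m)$, compatibly with weights modulo $d$. In weights $s<m$, the complexes $\mathbf K(\F_\ell)$ and $\mathbf K_m$ coincide and are finite dimensional in each degree. Cancelling these summands gives the formula for the kernel.

If $m=1$, then $H_*(\mathbf K_m)=\F_\ell$, in weight zero. Suppose that $m\geq2$. Map $\F_\ell[x_0,x_1,\ldots]$ to the exterior algebra on generators $\psi_j,\psi_j'$, $j\geq0$, by $x(z)\mapsto\psi(z)\psi'(z)$. This kills $x(z)^2$, and hence every boundary contained in the polynomial ring. By induction on $s$,
$$
x_0x_2\cdots x_{2s-2}\longmapsto\psi_0\psi_0'\psi_1\psi_1'\cdots\psi_{s-1}\psi'_{s-1}\ne0.
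$$
So this monomial is a nonzero class of weight $s$ and degree $2s(s-1)$.

Finally, $\mathbf K^0(\F)$ is the Koszul complex of the nonzero polynomial $x_0^m-x_0^n$, and has no homology in positive degrees.
\end{proof}

\begin{corollary}\label{cor:nonacyclic}
Let $k=\overline\F_p$, $m\geq2$ and $A=M_m(L_k(m,m+1))$. Then $A^2\cong A$ and $\GL_\infty(A)$ is integrally acyclic, but $H_{2s(s-1)}(A^\times,\F_\ell)\ne0$ for every $s\geq m$ and every prime $\ell\ne p$.
\end{corollary}

\begin{proof}
The isomorphism $L^{2m}\cong L^m$ gives $A^2\cong A$. After inverting $x_0$, the complex $\mathbf K(\F_\ell)$ becomes the Koszul complex of the regular sequence $x_0-1,x_1,x_2,\ldots$. Thus $\GL_\infty(A)\cong\GL_\infty(L)$ is acyclic over $\F_\ell$. It is acyclic over $\F_p$ and $\Q$ by Theorem~\ref{thm:leavitt}, and hence over $\Z$. The same theorem gives the classes in the homology of $A^\times=\GL_m(L)$.
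\end{proof}

\begin{remark}
In characteristic zero, the quotient of the polynomial ring by the coefficients of $x(z)^2$ has a Hilbert series of Rogers--Ramanujan type \cite{BGK20}. Its graded dimensions cannot decrease on reduction modulo $\ell$. Therefore the mod $\ell$ Poincar\'e series of $\GL_2(L_{\overline\F_p}(2,3))$ is coefficientwise at least
$$
1+\sum_{s\geq2}\frac{q^{2s(s-1)}}{(1-q^2)(1-q^4)\cdots(1-q^{2s})}.
$$
\end{remark}

Unstable classes also occur over other fields, including $\F_2$.

\begin{proposition}\label{prop:low}
\begin{enumerate}
\item If $k$ is infinite and $r\geq m$, then
$$
\GL_r(L_k(m,n))^{\mathrm{ab}}\cong
\begin{cases}
k^\times/(k^\times)^d\times k^\times/(k^\times)^m&\text{if }r\equiv m\pmod d,\\
k^\times/(k^\times)^d&\text{otherwise.}
\end{cases}
$$
\item One has $H_3(\GL_2(L_{\F_2}(2,3)),\F_3)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the spectral sequence of \eqref{eq:bar}, with coefficients $\Z$ in (1) and $\F_3$ in (2). Its bottom row is the Hochschild complex of a polynomial ring in one variable, which acts on the polynomial ring in $x$ by $x^m$ and $x^n$. Since $f=x^n-x^m$ is not a zero divisor, this row is exact in positive degrees. Consequently, if $j>0$ and $H_t\cP(k)=0$ for $0<t<j$, then $H_j\cP(L)$ is the cokernel of the difference of the two face maps
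\begin{equation}\label{eq:low}
\bigoplus_{a\geq0,\ b\geq1}H_j\bigl(\GL_a(k)\times\GL_b(k)\bigr)\longrightarrow\bigoplus_{c\geq0}H_j(\GL_c(k)).
\end{equation}
The faces land in ranks $c=a+mb$ and $c=a+nb$.

For (1), take $j=1$. The determinant identifies the target with $k^\times\otimes\Z[x]$, where $x^{c-1}$ marks rank $c$. The factor $\GL_a(k)$, $a\geq1$, contributes the polynomial $x^{a-1}(x^{nb}-x^{mb})$, and the factor $\GL_b(k)$ contributes $x^a(nx^{nb-1}-mx^{mb-1})$. These polynomials span the ideal $(f,f')$, so the cokernel is $k^\times\otimes\Z[x]/(f,f')$. If $r\equiv m\pmod d$, the relevant component of $\Z[x]/(f,f')$ has generators $u=x^{m-1}$ and $v=x^{n-1}$, with relations $nv=mu$ and $dv=0$. It is $\Z/d\oplus\Z/m$, generated by $v$ and $v-u$. Otherwise the component has one generator $w$ and the relation $dw=0$.

For (2), the groups $\GL_c(\F_2)$ have no mod $3$ homology in degrees one and two \cite[\S8]{Qui72}, so we may take $j=3$. The only summand of \eqref{eq:low} with a face in rank two has $(a,b)=(0,1)$, and it is zero because $\GL_1(\F_2)$ is trivial. Hence $H_3(\GL_2(\F_2),\F_3)=\F_3$ injects into the cokernel.
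\end{proof}

\end{document}
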